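\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathfrak P}}
\def\one{{\mathbf 1}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\ord{\mathrm{ord}}
\def\tr{\mathrm{tr}}
\def\Hg{\mathrm{Hg}}
\def\Lef{\mathrm{Lef}}
\def\ind{\mathrm{ind}}
\def\wt{\mathrm{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title[Relations between Frobenius eigenvalues]{Relations between Frobenius eigenvalues of abelian varieties of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the multiplicative relations between the Frobenius eigenvalues of a simple $g$-dimensional abelian variety over a finite field are generated in weight at most $g^{(1/2+o(1))\sqrt g}$. This bound, including the constant $1/2$, is best possible in every characteristic. The same optimal bound holds for the first power of a simple abelian variety that carries an exotic Tate or Hodge class.
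\end{abstract}

\maketitle

\section{Introduction}

The Tate classes on the powers of an abelian variety $X$ over a finite field $\F_q$ of characteristic $p$ are governed by the multiplicative relations between the eigenvalues of its Frobenius endomorphism \cite{LZ,ZEssen}. The same relations define the Frobenius torus and the angle rank of $X$. It is natural to ask how complicated they can be when $g=\dim(X)$ is given. Zarhin \cite{Z22} proved that they are generated by relations whose exponents are bounded in terms of $g$ alone. Dupuy, Kedlaya and Zureick-Brown \cite{DKZ} gave an explicit bound for simple $X$; as a function of $g$, it has the shape $\exp(O(g\log g))$.

There is a parallel question over $\C$. A Hodge or Tate class is called {\sl exotic} if it does not lie in the ring generated by divisor classes. Following Hazama \cite{H89}, the {\sl index of degeneracy} $\ind(A)$ of an abelian variety $A$ is the least $n$ such that $A^n$ carries an exotic class; it is infinite if there is no such $n$. For a simple $A$ with complex multiplication by an abelian field, the index is $1$ or $\infty$ by a theorem of Lenstra. White showed that this fails for general CM-fields. (Both results are in \cite{White}; see \cite{H00} for further examples.)

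In this paper we find the true rate of growth in both problems. Let $R_X$ be the set of distinct eigenvalues of the Frobenius endomorphism of $X$. By a {\sl relation} we mean a function $a:R_X\to\Z$ such that
$$\prod_{\alpha\in R_X}\left(\alpha^2/q\right)^{a(\alpha)}$$
is a root of unity. Its {\sl weight} is $\sum_\alpha|a(\alpha)|$. It is {\sl trivial} if $a(\alpha)=a(q/\alpha)$ for all $\alpha$. The relations form a lattice $L_X$. We write $\wt(X)$ for the least integer $n$ such that $L_X$ is generated by relations of weight at most $n$. Throughout the paper $g\ge2$, and all implied constants are absolute.

\begin{thm}
\label{main}
\begin{itemize}
\item[(i)] If $X$ is a simple abelian variety of dimension $g$ over a finite field, then
$$\log\wt(X)\le\tfrac12\sqrt g\,\log g+O\big(\sqrt g\,(\log g)^{3/4}\big).$$
\item[(ii)] Let $p$ be any prime and let $g=4^k$, where $k$ is a sufficiently large odd integer. There is an absolutely simple ordinary abelian variety of dimension $g$ over a finite field of characteristic $p$ that has nontrivial relations, and all of them have weight at least
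$$\exp\big(\tfrac12\sqrt g\,\log g-O(\sqrt g)\big).$$
\end{itemize}
\end{thm}

Without the simplicity assumption we lose only a factor $\sqrt{\log g}$ in the exponent.

\begin{thm}
\label{general}
If $X$ is any abelian variety of dimension $g$ over a finite field, then $\log\wt(X)=O\big(\sqrt g\,(\log g)^{3/2}\big)$.
\end{thm}

In the next statement the index refers to Hodge classes over $\C$ and to $\ell$-adic Tate classes ($\ell\ne p$) over $\bar\F_p$.

\begin{thm}
\label{index}
Let the ground field be $\C$ or $\bar\F_p$. Let $I(g)$ be the largest finite value of $\ind(A)$ for simple abelian varieties $A$ of dimension at most $g$. Then
$$\limsup_{g\to\infty}\frac{\log I(g)}{\sqrt g\,\log g}=\frac12,\qquad
\liminf_{g\to\infty}\frac{\log I(g)}{\sqrt g\,\log g}\ge\frac18 .$$
\end{thm}

\begin{rems}
\begin{itemize}
\item For ordinary $X$ the relations, modulo the trivial ones, are the solutions of a linear system in at most $g$ unknowns with coefficients $\pm1$. For a general system of this kind, the bound $g^{(1/2+o(1))g}$ given by Cramer's rule is optimal \cite{AV}. The Galois action is what replaces $g$ by $\sqrt g$ in the exponent. Decomposing the system into isotypic parts is a classical way to study its {\sl rank} \cite{Kubota,Mai,DKZ}. Here we use it to study the size of the solutions.
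\item The upper bounds rely on the classification of finite simple groups, through a theorem of Mar\'oti \cite{Maroti}.
\item We do not know whether the bound of Theorem \ref{main}(i) holds for non-simple $X$. Our results concern generators of the {\sl group} $L_X$. Generators of the {\sl semigroup} of nonnegative relations, which are also considered in \cite{Z22}, are not treated here.
\end{itemize}
\end{rems}

Section \ref{slopes} translates the problem into one about permutation modules. In Section \ref{denom} we bound the denominators of their isotypic projectors. Theorem \ref{general} is proven in Section \ref{siegel} and Theorem \ref{main}(i) in Section \ref{mainproof}. The examples required by Theorem \ref{main}(ii) are constructed in Section \ref{exam}. In Section \ref{exotic} we deduce Theorem \ref{index}.

\section{Slopes and permutation modules}
\label{slopes}

If $\Omega$ is a finite set, we give $\Q^\Omega$ the standard scalar product $\langle\,,\rangle$ and Euclidean norm $\|\cdot\|$. We write $\one_O$ for the characteristic function of a subset or a point $O$, and $T^*$ for the adjoint of a linear map $T$.

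\begin{defn}
A {\sl slope datum of size $g$} consists of a finite group $G$ acting on a set $\Omega$ with $N\le 2g$ elements, a central element $c\in G$ with $c^2=1$, a subgroup $D\subset G$ and a vector $\sigma\in\Q^\Omega$, subject to the following conditions.
\begin{itemize}
\item[(a)] $c\sigma=-\sigma$.
\item[(b)] $\sigma$ is $D$-invariant, and its sum over each $D$-orbit is an integer.
\item[(c)] $|\sigma(x)|\cdot\#(Gx)\le2g$ for all $x\in\Omega$.
\end{itemize}
We attach to it the $G$-stable lattice
$$L=\{a\in\Z^\Omega\mid\langle wa,\sigma\rangle=0\ \text{ for all }w\in G\},$$
and we write $\lambda(L)$ for the least $R$ such that the vectors of $L$ of norm at most $R$ span $L_\Q=L\otimes\Q$.
\end{defn}

The description of relations by $p$-adic valuations used in the next proof is well known (see, e.g., \cite{DKZ}).

\begin{lem}
\label{translate}
For every abelian variety $X$ of dimension $g$ over $\F_q$ there is a slope datum of size $g$ with $\wt(X)\le(2g)^3\lambda(L)$. If $X$ is simple, then $G$ is transitive on $\Omega$.
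\end{lem}

\begin{proof}
Put $\Omega=R_X$ and $G=\Gal(\Q(R_X)/\Q)$. Let $c$ be the complex conjugation $\alpha\mapsto q/\alpha$. Choose a prime $\PP$ of $\Q(R_X)$ above $p$ and let $D$ be its decomposition group. Let $\mu(\alpha)$ be the multiplicity of the eigenvalue $\alpha$, and put
$$s(\alpha)=\ord_\PP(\alpha)/\ord_\PP(q)\in[0,1],\qquad
\sigma(\alpha)=\mu(\alpha)(2s(\alpha)-1).$$
Conditions (a) and (c) are clear. Let $Y$ be the simple isogeny factor of $X$ that has $\alpha$ as an eigenvalue. By Tate's theorem \cite[Th. 1]{Tate}, $\#(D\alpha)s(\alpha)\bmod\Z$ is a local invariant of the division algebra $\End(Y)\otimes\Q$. The index of this algebra is the multiplicity of $\alpha$ for $Y$, so it divides $\mu(\alpha)$. This gives (b).

Each number $\alpha^2/q$ is a unit away from $p$, and all its archimedean absolute values are $1$. By Kronecker's theorem, $a$ is a relation if and only if
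\begin{equation}
\label{kron}
\sum_\alpha a(\alpha)(2s(w\alpha)-1)=0\quad\text{for all }w\in G.
\end{equation}
Hence multiplication by the $G$-invariant function $\mu\le2g$ maps $L$ onto a subgroup of finite index in $L_X$. So $L_X\otimes\Q$ has a basis of relations of weight at most $(2g)^2\lambda(L)$. This basis and the lattice points of the parallelepiped that it spans together generate $L_X$.
\end{proof}

Let us fix a slope datum of size $g$. Let $\Omega_1,\Omega_2,\dots$ be the $G$-orbits in $\Omega$. For a subgroup $J\subset G$ put
$$E^J=(\Q^\Omega)^J,\qquad Z^J=(\Z^\Omega)^J.$$
The dual lattice $(Z^J)^\vee\subset E^J$ consists of the $J$-invariant functions whose sums over the $J$-orbits are integers.

Let $V$ be an irreducible $\Q[G]$-module that occurs in $\Q^\Omega$. We write $m_j$ for its multiplicity in $\Q^{\Omega_j}$ and put $m=\sum_j m_j$. Let $e_V$ be the projector onto the $V$-isotypic component of $\Q^\Omega$, and put $L_V=e_VL_\Q\subset L_\Q$. Distinct isotypic components are orthogonal.

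\begin{rem}
\label{reduce}
The group $G$ acts on $L$ by isometries. So, in order to prove that $\lambda(L)\le R$, it suffices to find for each $V$ vectors of $L$ of norm at most $R$ that generate a $\Q[G]$-module containing $L_V$. Let $\lambda_V$ be the least $R\ge1$ with this property. If $c$ acts trivially on $V$, then $\lambda_V\le2$, since the vectors $\one_x+\one_{cx}$ lie in $L$.
\end{rem}

Choose $j$ with $m_j>0$ and a point $x_0\in\Omega_j$, and let $H$ be the stabilizer of $x_0$. Frobenius reciprocity gives
\begin{equation}
\label{frob}
d:=\dim V^H=m_j\dim_\Q\End_G(V)\ge m_j,\qquad \dim e_VE^H=md.
\end{equation}
We define a linear map
$$\Phi:E^H\to(\Q^{\Omega_j})^D,\qquad(\Phi a)(wx_0)=\langle wa,\sigma\rangle .$$
Its kernel is $(L_\Q)^H$. The common denominator of the values of $\sigma$ may be very large, but part (i) of the next lemma shows that this does not affect $\Phi$.

\begin{lem}
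\label{Phi}
\begin{itemize}
\item[(i)] If $a\in Z^H$, then the sum of $\Phi a$ over each $D$-orbit is an integer of absolute value at most $(2g)^3\|a\|$.
\item[(ii)] $\Phi$ commutes with the projectors onto the isotypic components.
\item[(iii)] $\tr(\Phi^*\Phi)\le\#(\Omega_j)\,\|\sigma\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T_a:\Q^{\Omega_j}\to\Q^\Omega$ be the $G$-equivariant map that sends $\one_{x_0}$ to $a$. Then $\Phi a=T_a^*\sigma$. The sum of $\Phi a$ over a $D$-orbit $O$ equals $\langle\sigma,T_a\one_O\rangle$. If $a\in Z^H$, then $T_a\one_O$ is a $D$-invariant integer vector, so (i) follows from (b) and (c).

If $a$ is $V$-isotypic, then $T_a$ kills the other isotypic components of $\Q^{\Omega_j}$. Hence the image of $T_a^*$ is $V$-isotypic, which gives (ii).

Finally, $\Phi$ is given by $\#(\Omega_j)$ linear forms of norm at most $\|\sigma\|$, which gives (iii).
\end{proof}

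\section{Denominators of isotypic projectors}
\label{denom}

In this section $G$ acts transitively on a set $\Omega$ with $N$ elements. We write $Q$ for the least common multiple of the sizes of the $G$-orbits in $\Omega\times\Omega$. The size of every orbit of a point stabilizer in $\Omega$ divides $Q$.

\begin{lem}
\label{idem}
The matrix of $Qe_V$ on $\Q^\Omega$ has integer entries.
\end{lem}

\begin{proof}
Let $O$ be a $G$-orbit in $\Omega\times\Omega$ and let $A_O$ be its characteristic function, viewed as a matrix. The entries of $e_V$ are constant on $O$, and their common value is $\tr(A_O^*e_V)/\#(O)$. The numerator is the trace of the integer matrix $A_O^*$ on an invariant rational subspace, so it is an integer.
\end{proof}

\begin{prop}
\label{lcm}
$\log Q=O((\log N)^2)$.
\end{prop}

\begin{proof}
We may assume that $N\ge2$. For a finite group $P$, let $M(P)$ be the least common multiple of those indices of subgroups of $P$ that do not exceed $N^2$.

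Fix $y\in\Omega$ and a chain $G_y=G_0\subset G_1\subset\dots\subset G_t=G$ in which each subgroup is maximal in the next. Let $P_i$ be the primitive group of degree $n_i=[G_i:G_{i-1}]$ that $G_i$ induces on $G_i/G_{i-1}$. Then $\prod n_i=N$. Every orbit in $\Omega\times\Omega$ contains a pair $(x,y)$, and its size is
$$N\prod_{i=1}^t[G_x\cap G_i:G_x\cap G_{i-1}].$$
The $i$th factor is the length of an orbit of the image $J$ of $G_x\cap G_i$ in $P_i$. It divides the index in $P_i$ of a point stabilizer of $J$. Since $[P_i:J]\le N$, that index is at most $Nn_i\le N^2$. Therefore $Q$ divides $N\prod_iM(P_i)$. It remains to prove that
\begin{equation}
\label{MP}
\log M(P)=O(\log n\cdot\log N)
\end{equation}
for every primitive group $P$ of degree $n$ with $2\le n\le N$.

By Mar\'oti's theorem \cite[Th. 1.1]{Maroti}, either $\#(P)\le n^{1+\log_2n}$, or $P$ is one of four Mathieu groups, or
$$(\mathbf A_b)^r\subset P\subset\mathbf S_b\wr\mathbf S_r\quad\text{with } b\ge2,\ b^r\le n.$$
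In the first two cases \eqref{MP} holds because $M(P)$ divides $\#(P)$. Consider the third. Filtering $(\mathbf A_b)^r$ by its partial products, we see that the index of any of its subgroups is a product of $r$ indices of subgroups of $\mathbf A_b$. Hence $M(P)$ divides $2^r\,r!\,M(\mathbf A_b)^r$.

Put $h=\lceil2\log_2N\rceil+5$. If $b<2h$, then $M(\mathbf A_b)\le b!\le b^{2h}$. Suppose that $b\ge2h$, so that $b\ge10$ and $\binom bh\ge2^h>2N^2$. By \cite[Th. 5.2A]{DM}, a subgroup of $\mathbf A_b$ of index less than $\binom bh$ either contains the pointwise stabilizer of fewer than $h$ points or has index $\frac12\binom b{b/2}$. The latter number exceeds $N^2$. So $M(\mathbf A_b)$ divides $b(b-1)\cdots(b-h+1)$. In both cases
$$\log M(P)\le r\log(2r)+2hr\log b,$$
which implies \eqref{MP}.
\end{proof}

\section{Arbitrary abelian varieties}
\label{siegel}

We use Siegel's lemma in the following form, which follows from \cite[Th. 2]{BV} and Hadamard's inequality. A homogeneous linear system of rank $r$ in $u$ unknowns, with integer coefficients of absolute value at most $B$, has $u-r$ linearly independent integer solutions such that the product of their sup-norms is at most $(\sqrt u\,B)^r$.

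\begin{prop}
\label{two}
For every slope datum of size $g$ and every $V$ of multiplicity $m$, we have
\begin{itemize}
\item[(i)] $\log\lambda_V=O\big((g/m)\log g\big)$;
\item[(ii)] $\log\lambda_V=O\big(m(\log g)^2\big)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $L_V\ne0$. Choose $j$ with $m_j>0$ and $\#(\Omega_j)/m_j\le N/m$. Let $H$, $d$ and $\Phi$ be as in Section \ref{slopes}.

Let $U$ be either $L_\Q$ or $L_V$, and let $a_1,\dots,a_t$ be any basis of $U^H$. Then $t\ge d$. We claim that the module $U'$ generated by $a_1,\dots,a_{t-d+1}$ contains $L_V$. Otherwise $V$ occurs in $U/U'$, so that $\dim(U/U')^H\ge d$. This is impossible, because $(U/U')^H$ is spanned by the images of the remaining $d-1$ vectors.

We apply the claim to a basis given by Siegel's lemma, ordered so that the sup-norms $1\le h_1\le\dots\le h_t$ of the coordinate vectors increase. Only the first $t-d+1$ vectors are needed, and
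\begin{equation}
\label{root}
h_{t-d+1}\le(h_1\cdots h_t)^{1/d}\le(\sqrt u\,B)^{r/d}.
\end{equation}
In both parts, the equations say that the sums of $\Phi a$ over the $D$-orbits vanish.

(i) Take $U=L_\Q$. As a basis of $E^H$ use the characteristic functions of the $H$-orbits. By Lemma \ref{Phi}(i) the coefficients are integers, and we may take $B=(2g)^4$. Moreover $u\le2g$ and $r/d\le\#(\Omega_j)/m_j\le2g/m$. Now apply \eqref{root}.

(ii) Take $U=L_V$. Let $Q_i$ be the integer that Section \ref{denom} attaches to $\Omega_i$. The space $e_VE^H$ is spanned by the vectors $Q_ie_V\one_O$, where $O$ runs over the $H$-orbits in the various $\Omega_i$. By Lemma \ref{idem} and Proposition \ref{lcm}, these are integer vectors of norm at most $\exp(O((\log g)^2))$. Choose a basis of $e_VE^H$ among them. In this basis $\log B=O((\log g)^2)$ by Lemma \ref{Phi}(i), and $r\le u=md$ by \eqref{frob}. Again apply \eqref{root}.
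\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The geometric mean of the two bounds in Proposition \ref{two} is $O(\sqrt g\,(\log g)^{3/2})$. It remains to apply Remark \ref{reduce} and Lemma \ref{translate}.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}
\label{mainproof}

In this section $G$ is transitive on $\Omega$. In view of Remark \ref{reduce}, we consider only those $V$ on which $c$ acts as $-1$. The $(-1)$-eigenspace of $c$ in $\Q^\Omega$ has dimension at most $g$. Since $m\le d\le\dim V$ by \eqref{frob}, we get
\begin{equation}
\label{sqrt}
m^2\le md\le g.
\end{equation}

\begin{prop}
\label{sharp}
For every integer $K\ge3$,
$$\log\lambda_V\le m\log\frac{2g}m+mK\log K+\frac{2g\log K}{mK}+O((\log g)^2).$$
\end{prop}

\begin{proof}
We may assume that $L_V\ne0$. Put $U=(L_V)^H$. This space generates the module $L_V$, because $V^H\ne0$. Let $U'$ be its orthogonal complement in $e_VE^H$, and let $P$ and $P'$ be the orthogonal projections of $E^H$ onto $U$ and $U'$. Put
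$$W=Z^H\cap e_VE^H,\qquad\Lambda=W\cap U,\qquad\Lambda'=W\cap U',$$
$$\iota=[W:\Lambda\oplus\Lambda']=[PW:\Lambda]=[P'W:\Lambda'].$$

{\sl Step 1. A bound for $\iota$.} By Lemma \ref{Phi}(ii), the operator $S=\Phi^*\Phi$ preserves $e_VE^H$. It kills $U$ and restricts to a positive definite automorphism of $U'$. Lemma \ref{Phi}(iii) and condition (c) give $\tr(S)\le N\|\sigma\|^2\le4g^2$. Put $r=\dim U'\le md$. The function $t\mapsto(4g^2/t)^t$, taken to be $1$ at $t=0$, increases on $[0,g]$. So the inequality of arithmetic and geometric means and \eqref{sqrt} give
\begin{equation}
\label{det}
\det(S|U')\le\Big(\frac{4g^2}{r}\Big)^r\le\Big(\frac{4g^2}{md}\Big)^{md}\le\Big(\frac{2g}m\Big)^{2md}.
\end{equation}

Put $\kappa=K!$. For any subgroup $J\subset G$, the index of $\kappa(Z^J)^\vee\cap Z^J$ in $\kappa(Z^J)^\vee$ is at most the product of the sizes of the $J$-orbits with more than $K$ elements. This product is at most $K^{N/K}$, because $(\log t)/t$ decreases for $t\ge3$. Lemma \ref{Phi}(i) gives $\Phi(Z^H)\subset(Z^D)^\vee$, and by duality $\Phi^*(Z^D)\subset(Z^H)^\vee$. Therefore the subgroup
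$$W_0=\{a\in W\mid\kappa\Phi a\in Z^D,\ \kappa^2Sa\in Z^H\}$$
has index at most $K^{2N/K}$ in $W$. Since $\kappa^2S(P'W_0)=\kappa^2S(W_0)\subset\Lambda'$, we obtain
$$\iota\le[P'W:\kappa^2S(P'W_0)]\le K^{2N/K}\kappa^{2r}\det(S|U').$$
Combining this with \eqref{det} and the inequality $d\ge m$, we get
\begin{equation}
\label{iota}
\iota^{1/(2d)}\le K^{2g/(mK)}\,\kappa^m\,(2g/m)^m.
\end{equation}

{\sl Step 2. The dual lattice of $\Lambda$ has no short vectors.} The lattice $\Lambda$ is saturated in $Z^H$, so its dual in $U$ is $\Lambda^\vee=P((Z^H)^\vee)$. Let $y=Pz\ne0$ with $z\in(Z^H)^\vee$.

A double coset $HwH$ acts on $E^H$ by the Hecke operator $a\mapsto\sum_{w'\in HwH/H}w'a$. This operator has norm at most $N$ and preserves $Z^H$. Its adjoint is the operator of $Hw^{-1}H$, so it also preserves $(Z^H)^\vee$. It commutes with $P$, because $P$ is the restriction of the $G$-equivariant orthogonal projection of $\Q^\Omega$ onto $L_V$. The images of $y$ under the Hecke operators span $(\Q[G]y)^H$, which has dimension at least $d$. We obtain linearly independent vectors
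$$y_i=Pz_i,\qquad z_i\in(Z^H)^\vee,\qquad\|y_i\|\le N\|y\|\qquad(1\le i\le d).$$
Their Gram determinant $\Delta=\det(\langle y_i,y_l\rangle)=\det(\langle z_i,y_l\rangle)$ satisfies
$$0<\Delta\le(N\|y\|)^{2d}.$$

We have $Qz_l\in Z^H$, and so $Q^2e_Vz_l\in W$ by Lemma \ref{idem}. Hence $Q^2y_l\in PW$. It follows that the group generated by the vectors $Q^2y_l$ has a subgroup of index at most $\iota$ inside $\Lambda$. This subgroup pairs integrally with all $z_i$. Therefore $\iota Q^{2d}\Delta\ge1$, and
$$\|y\|\ge\big(NQ\,\iota^{1/(2d)}\big)^{-1}.$$

{\sl Step 3.} By Banaszczyk's transference theorem \cite[Th. 2.1]{Ban}, the product of the last successive minimum of a lattice and the first minimum of its dual is at most the rank. So $U$ is spanned by vectors of $\Lambda\subset L$ of norm at most $N^2Q\,\iota^{1/(2d)}$. The assertion now follows from \eqref{iota} and Proposition \ref{lcm}.
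\end{proof}

\begin{thm}
\label{transitive}
For every transitive slope datum of size $g$,
$$\log\lambda(L)\le\tfrac12\sqrt g\,\log g+O\big(\sqrt g\,(\log g)^{3/4}\big).$$
\end{thm}

\begin{proof}
If $m\le\sqrt g\,(\log g)^{-4/3}$, then Proposition \ref{two}(ii) gives $\log\lambda_V=O(\sqrt g\,(\log g)^{2/3})$. Otherwise we apply Proposition \ref{sharp} with $K=\lceil(\log g)^{2/3}\rceil+2$. The function $m\log(2g/m)$ increases for $m\le\sqrt g$. So by \eqref{sqrt} the first term is at most $\sqrt g\log(2\sqrt g)$. The second and third terms are $O(\sqrt g\,K\log K)$. Remark \ref{reduce} completes the proof.
\end{proof}

Theorem \ref{main}(i) follows from Theorem \ref{transitive} and Lemma \ref{translate}.

\section{Examples}
\label{exam}

In this section $k\ge3$ is odd, $\rho=2^k$ and $g=\rho^2$. We write $b\cdot x$ for the standard bilinear form on $F=\F_2^k$. The Fourier transform of a function $f:F\to\{\pm1\}$ is
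$$\hat f(x)=\sum_{b\in F}f(b)(-1)^{b\cdot x}.$$
For $a,b\in F$ we define a signed permutation matrix $w_{a,b}$, acting on $\Q^F$, by
$$(w_{a,b}v)(x)=(-1)^{b\cdot x}v(x+a).$$
These $\rho^2$ matrices form a basis of $\End(\Q^F)$ that is orthonormal for the form $\rho^{-1}\tr(A^*B)$. The matrices $\pm w_{a,b}$ form an extraspecial group $G$ of order $2g$. It is the image of $\mathbf D^k$ in the $k$-fold tensor product of the plane representation, where $\mathbf D$ is the dihedral group of order $8$.

We look for a singular sum $\sum\pm w_{a,b}$ whose kernel is spanned by something close to a geometric progression with ratio $\rho$.

\begin{lem}
\label{walsh}
Let $\Pi\subset F$ be an affine plane. There is a function $f:F\to\{\pm1\}$ such that $\hat f$ vanishes exactly on $\Pi$ and $\prod_{x\notin\Pi}|\hat f(x)|\le8^\rho$.
\end{lem}

\begin{proof}
By making a linear change of variable in $f$ and multiplying $f$ by a character, we can perform any invertible affine substitution in $\hat f$. So it suffices to treat one plane for each $k$.

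For $k=3$ take $f_3(b)=(-1)^{b_1b_2}$. Its transform is $0$ if $x_3=1$ and $\pm4$ otherwise. Suppose that $\hat f_k$ vanishes exactly at four points $p_0,p_1,p_2,p_3$. Let $t_1,t_2,t_3$ be the nonzero elements of $\F_2^2$, and put
$$f_{k+2}(b,0)=f_k(b),\qquad f_{k+2}(b,t_i)=(-1)^{b\cdot p_i}\quad(i=1,2,3).$$
Then $\hat f_{k+2}(x,y)$ equals $\pm2^k$ if $x\in\{p_1,p_2,p_3\}$, and equals $\hat f_k(x)$ otherwise. Its zero set is the plane $\{p_0\}\times\F_2^2$.

Let $\nu_k=2^{-k}\sum\log_2|\hat f_k(x)|$, where the sum runs over the $x$ with $\hat f_k(x)\ne0$. Then $\nu_3=1$ and $\nu_{k+2}=\nu_k+3k/2^k$. Hence $\nu_k<1+11/6<3$.
\end{proof}

\begin{lem}
\label{path}
There is a map $\varphi:F\setminus\{0\}\to F$ with the following properties.
\begin{itemize}
\item[(i)] The map $x\mapsto x+\varphi(x)$ is a permutation of $F\setminus\{0\}$.
\item[(ii)] The elements of $F$ can be labelled $x_1,\dots,x_{\rho-1},z$ so that $x_{\rho-1}=0$, $\varphi(x_i)=x_{i+1}$ for $i<\rho-1$, and $\varphi(z)$ is one of the $x_i$.
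\end{itemize}
\end{lem}

\begin{proof}
Identify $F$ with the additive group of $\F_\rho$, and let $\omega$ generate $\F_\rho^*$. Put $y=(1+\omega)^{-1}$. Since $y\ne1$ and $y\ne\omega^{-1}$, we have $y=\omega^t$ with $1\le t\le\rho-3$. Define
$$\varphi(1)=0,\qquad\varphi(y)=\omega^2y,\qquad\varphi(x)=\omega x\ \text{ for }x\ne1,y.$$
We have $1+\varphi(1)=(1+\omega)y$ and $y+\varphi(y)=(1+\omega)^2y=1+\omega$. So the map in (i) is multiplication by $1+\omega$ with two values interchanged. For (ii), take $z=\omega^{t+1}$ and the sequence $\omega,\omega^2,\dots,\omega^{\rho-1},0$ with $z$ omitted.
\end{proof}

\begin{prop}
\label{matrix}
There are signs $\varepsilon_{a,b}=\pm1$ such that the matrix $M=\sum\varepsilon_{a,b}w_{a,b}$ has a one-dimensional kernel, and every nonzero integer vector in this kernel has an entry of absolute value at least
$$B_k=8^{-\rho}\rho^{\,\rho-2\sqrt\rho-2}=\exp\big(\tfrac12\sqrt g\,\log g-O(\sqrt g)\big).$$
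\end{prop}

\begin{proof}
The last $\lceil2\sqrt\rho\,\rceil$ of the points $x_1,\dots,x_{\rho-1}$ form more than $\rho$ unordered pairs. Two of these pairs have the same sum, and their union is an affine plane $\Pi$. Let $x_n$ be the first point of the sequence that lies in $\Pi$. Then $n-1\ge\rho-2\sqrt\rho-2$. Let $f$ be the function that Lemma \ref{walsh} attaches to $\Pi$. Using Lemma \ref{path}(i), define
$$\varepsilon_{0,b}=f(b),\qquad\varepsilon_{x+\varphi(x),b}=(-1)^{b\cdot x}\quad(x\ne0).$$
Orthogonality of characters gives
$$(Mv)(0)=\hat f(0)v(0),\qquad(Mv)(x)=\hat f(x)v(x)+\rho\,v(\varphi(x))\quad(x\ne0).$$
In the ordering $z,x_1,\dots,x_{\rho-1}$ the matrix $M$ is triangular and has zeros on its diagonal. So it is singular.

Suppose that $Mv=0$. The equations at $x_n,x_{n+1},\dots$ give successively $v(x_i)=0$ for all $i>n$. The equations at $x_{n-1},\dots,x_1$ and $z$, where $\hat f$ does not vanish, determine the remaining values from $v(x_n)$. So the kernel is a line. For a nonzero integer vector $v$ on this line we have $|v(x_n)|\ge1$, and
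$$|v(x_1)|=|v(x_n)|\prod_{i<n}\frac{\rho}{|\hat f(x_i)|}\ge8^{-\rho}\rho^{\,n-1}\ge B_k.\qedhere$$
\end{proof}

Define $\sigma:G\to\{\pm1\}$ by $\sigma(\pm w_{a,b})=\pm\varepsilon_{a,b}$. Equivalently, $\sigma(w)=\rho^{-1}\tr(M^*w)$.

\begin{lem}
\label{big}
The system of equations
\begin{equation}
\label{system}
\sum_{w\in G}a(w)\sigma(uw)=0\qquad(u\in G)
\end{equation}
has integer solutions $a$ that do not satisfy $a(w)=a(-w)$ identically. Each of them has $\sum_w|a(w)|\ge B_k$.
\end{lem}

\begin{proof}
Put $A=\sum_wa(w)w\in\End(\Q^F)$. This matrix is zero if and only if $a(w)=a(-w)$ for all $w$. The system \eqref{system} says that $\tr(uAM^*)=0$ for all $u\in G$. Since $G$ spans the matrix algebra, this means that $AM^*=0$, i.e., that the rows of $A$ lie in the kernel of $M$. Nonzero matrices with this property exist, and a suitable multiple of any of them comes from an integer-valued $a$. If $a$ is an integer solution with $A\ne0$, then by Proposition \ref{matrix} some entry of $A$ has absolute value at least $B_k$. On the other hand, no entry of $A$ exceeds $\sum_w|a(w)|$ in absolute value.
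\end{proof}

\begin{lem}
\label{field}
For every prime $p$ there is a Galois CM-field $E$ with $\Gal(E/\Q)=G$ such that the complex conjugation is $-1\in G$ and $p$ splits completely in $E$.
\end{lem}

\begin{proof}
We construct fields $E_1,\dots,E_k$ one after another. Choose a prime $r_i\equiv1\bmod8p$, and then a prime $s_i\nmid2p$ that splits in $F_i=\Q(\sqrt{r_i})$. We require both to be unramified in $E_1\cdots E_{i-1}$. The prime $p$ splits in $F_i$. By weak approximation there is a totally negative $\delta_i\in F_i$ that is a square at both places above $p$ and has valuations $1$ and $0$ at the two places above $s_i$. Let $\delta_i'$ be its conjugate, and put $E_i=F_i(\sqrt{\delta_i},\sqrt{\delta_i'})$.

The group $\Gal(E_i/\Q)$ is isomorphic to $\mathbf D$, the complex conjugation is its central involution, and $p$ splits completely in $E_i$. The maximal abelian subfield of $E_i$ is $\Q(\sqrt{r_i},\sqrt{\delta_i\delta_i'})$. Ramification at the $r_i$ and $s_i$ shows that these $k$ biquadratic fields are linearly disjoint. So the subgroup $\Gal(E_1\cdots E_k/\Q)$ of $\mathbf D^k$ surjects onto the Frattini quotient, and hence equals $\mathbf D^k$. Let $E$ be the subfield that corresponds to the quotient $G$. The complex conjugation maps to $(-1)^k=-1$.
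\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $k$ so large that $B_k>2$. Let $\PP$ be a prime of $E$ above $p$ and let $h$ be the class number of $E$. Let $\beta$ be a generator of the ideal $\prod_{\sigma(w)=1}(w^{-1}\PP)^h$. Put
$$\pi=p^h\beta/\bar\beta,\qquad q=p^{2h}.$$
Then $\pi$ is a Weil $q$-number, and
$$\ord_\PP(w\pi)/\ord_\PP(q)=(1+\sigma(w))/2\in\{0,1\}\qquad(w\in G).$$

Suppose that $w_1\pi/w_2\pi$ is a root of unity for some $w_1\ne w_2$. Then $\one_{w_1}-\one_{w_2}$ is a solution of \eqref{system} of weight $2$, which contradicts Lemma \ref{big}. Hence $\Q(\pi^n)=E$ for all $n\ge1$.

By Honda--Tate theory \cite[Th. 1]{Tate}, $\pi$ is the Frobenius endomorphism of a simple abelian variety $X$ over $\F_q$. Its slopes are $0$ and $1$, so $X$ is ordinary and all local invariants of its endomorphism algebra vanish. Therefore this algebra is $E$ over every finite extension of $\F_q$. So $X$ is absolutely simple of dimension $[E:\Q]/2=g$. The map $w\mapsto w\pi$ identifies $G$ with $R_X$, and by \eqref{kron} the relations of $X$ are the integer solutions of \eqref{system}. Lemma \ref{big} completes the proof.
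\end{proof}

\section{Exotic Tate and Hodge classes}
\label{exotic}

We now prove Theorem \ref{index}. Over each ground field we show that the logarithm of a finite index satisfies the bound of Theorem \ref{main}(i). We also exhibit a simple abelian variety of dimension $g=4^k$ whose index is finite and at least $B_k/(2g)$. This suffices, because consecutive admissible dimensions differ by a factor $16$.

\begin{proof}[Proof of Theorem \ref{index} over $\bar\F_p$]
Let $A$ be simple of dimension $g\ge2$. (The powers of an elliptic curve carry no exotic classes.) Choose a model $X$ of $A$ over a finite field so large that the group generated by $R_X$ is torsion-free.

The space $H^*(A^n,\bar\Q_\ell)$ has a basis of exterior monomials in Frobenius eigenvectors. If a monomial has $a(\alpha)$ factors with eigenvalue $\alpha$, then $0\le a(\alpha)\le n\mu(\alpha)$, and every such function $a$ occurs. The Tate classes are spanned by the monomials of even degree for which $a$ is a relation. By Tate's theorem, the Tate classes of degree $2$ are spanned by divisor classes. So the ring generated by divisor classes is spanned by the monomials of even degree for which $a$ is a trivial relation.

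If $\ind(A)$ is finite, then there is a nontrivial relation $a$ of weight at most $\wt(X)$. The function $\alpha\mapsto2\max(a(\alpha)-a(q/\alpha),0)$ differs from $2a$ by a trivial relation. It is therefore a nontrivial nonnegative relation of even weight, and $\ind(A)\le2\,\wt(X)$. For the varieties of Section \ref{exam} we have $\mu=1$, so that $B_k/(2g)\le\ind(A)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index} over $\C$]
Let $A$ be simple of dimension $g$ with finite index, and put $T=H^1(A,\Q)$. Let $\Hg$ be the Hodge group of $A$. Let $\Lef\supset\Hg$ be the centralizer of $\End(A)$ in the symplectic group of a polarization. On every power of $A$, the invariants of $\Lef$ form the ring generated by divisor classes \cite[Th. 3.2]{Milne}. So $\Hg\ne\Lef$. By \cite[Sect. 2]{Milne}, the group $\Lef_\C$ is a product of symplectic groups if $A$ has Albert type I or II, of full orthogonal groups if it has type III, and of general linear groups if it has type IV. In each case $T_\C$ is a sum of standard representations and their duals.

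In type III the top exterior power of a standard representation lies in $H^*(A,\C)$. It is fixed by the connected group $\Hg$ but not by $\Lef$. So $\ind(A)=1$, as was shown by Murty \cite{Murty}. From now on we exclude this type, so that $\Lef$ is connected.

Let $\mathfrak h\subset\mathfrak l$ be the derived Lie algebras of $\Hg$ and $\Lef$. Suppose that $\Lef$ does not normalize $\mathfrak h$. Then an $\Hg$-equivariant projector of $\End(T)$ onto $\mathfrak h$ gives an exotic class in $T^{\otimes4}\subset H^4(A^4,\Q)$, and $\ind(A)\le4$.

Otherwise $\mathfrak h$ is an ideal in $\mathfrak l$. The complementary ideal commutes with $\mathfrak h$. It also commutes with the center of $\Hg$, because that center lies in $\End(A)\otimes\Q$. So this ideal commutes with $\Hg$ and is contained in $\End(A)\otimes\Q$. It is then central in $\mathfrak l$, hence zero. Thus $\mathfrak h=\mathfrak l$, the variety $A$ has type IV, and some nontrivial character of $\Lef_\C$ is trivial on $\Hg_\C$.

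Let $\Omega$ be the set of complex embeddings of the center of $\End(A)\otimes\Q$, which is a CM-field. Let $G$ be the Galois group of its normal closure and let $c$ be the complex conjugation. We have $T_\C=\bigoplus_{x\in\Omega}T_x$ with $\dim T_x=2g/\#(\Omega)$. Together with $D=\{1\}$, the function
$$\sigma(x)=\dim T_x^{1,0}-\dim T_x^{0,1}$$
defines a transitive slope datum of size $g$. For $a\in\Z^\Omega$ consider the line $\bigotimes_x(\det T_x)^{\otimes a(x)}$. The characters of $\Lef_\C$ on these lines form a subgroup of finite index in its character group. The line is fixed by $\Lef$ if and only if $ca=a$. It is fixed by $\Hg$ if and only if all its Galois conjugates have Hodge type $(i,i)$, i.e., if and only if $a\in L$.

So $L$ contains a vector $a\ne ca$, and we may choose it with $\|a\|\le\lambda(L)$. Replace $a(x)$ by $\max(a(x)-a(cx),0)$. The corresponding line embeds in $H^*(A^n,\C)$ for some $n\le2\lambda(L)$. Hence $\ind(A)\le2\lambda(L)$, and Theorem \ref{transitive} gives the upper bound.

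For the lower bound, let $E\subset\C$, $G$ and $\sigma$ be as in Section \ref{exam}. Let $A$ have complex multiplication by $E$ with CM-type $\{w\in G\mid\sigma(w)=1\}$. By Lemma \ref{big}, this type is not stable under right multiplication by any $w\ne1$ once $B_k>2$. So it is primitive, and $A$ is simple. By Pohlmann's description \cite{Pohl}, the Hodge classes on $A^n$ are spanned over $\C$ by the monomials whose exponents $0\le a(w)\le n$ satisfy \eqref{system}. Those with $a(w)=a(-w)$ for all $w$ span the ring generated by divisor classes. Lemma \ref{big} now gives $B_k/(2g)\le\ind(A)<\infty$.
\end{proof}

\end{document}
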